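# Companion sections for all reductive groups, and exactly when they exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(G,k)$, with $G$ a split reductive group and $k$ a commutative ring, for which $[\mathfrak g/G]\to\mathfrak g/\!\!/G$ has a section over $k$. Over a field, this happens if and only if $H^*(BG(\mathbb C);k)$ is a polynomial ring. There is never a section at an odd torsion prime. At the torsion prime $2$ there is one for an explicit list of groups, including $\mathrm{SO}_n$, $\mathrm{Spin}_9$, $G_2$ and $F_4$. Away from the torsion primes, we give a uniform version of the companion section of Hameister and Ngô, with a closed formula for its tensors on all minuscule spectral covers.

## 1. Introduction

Let $G$ be a pinned split connected reductive group over $\mathbb Z$, with maximal torus $T$ of rank $r$ and Weyl group $W$. Let $B=TU$ be the Borel subgroup, let $N$ be the unipotent subgroup opposite to $U$, and let $\mathfrak b^-=\mathfrak t\oplus\mathfrak n$. Write $e_\beta$ and $f_\beta=e_{-\beta}$ for Chevalley root vectors, and $e_i,f_i$ for those of the simple roots $\alpha_i$. Put
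$$e=\sum_i e_i,\qquad M=e+\mathfrak b^- .$$
The group $N$ acts on $M$.

For a ring $k$, let $A_k=k[\mathfrak g]^{G_k}$, and let $\chi:\mathfrak g_k\to\mathfrak c_k=\operatorname{Spec}A_k$ be the Chevalley map. We say that $G$ *has a section over $k$* if $[\mathfrak g_k/G_k]\to\mathfrak c_k$ has a section. This means that there is a $G$-torsor $P\to\mathfrak c_k$ with an equivariant $\mathfrak c_k$-morphism $P\to\mathfrak g_k$.

The *torsion primes* of $G$ are:

- the primes dividing $|\pi_1(G_{\rm der})|$;
- $2$, if the root system has a component not of type $A$ or $C$;
- $3$, if it has a component $F_4$, $E_6$, $E_7$ or $E_8$;
- $5$, if it has a component $E_8$.

### Known results

Hameister and Ngô [HN] construct a canonical "companion" section for $\mathrm{Sp}_{2n}$, $\mathrm{SO}_n$ and $G_2$. They work case by case, putting tensors on the structure sheaf of the spectral cover, and leave a uniform construction to later work. Over $\mathbb C$, Friedman and Morgan [FM] had identified the Kostant section, acting in a minuscule representation, with a multiplication operator on the normalized spectral cover.

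The strongest existence theorem I know is due to Adler, Fintzen and Varma [AFV], extending Kostant [Ks] and Riche [R]; see also Bouthier and Česnavičius [BC]. It gives a section whenever all torsion primes are invertible in $k$. Kostant's recipe of taking a complement to $[e,\mathfrak n]$ in $\mathfrak b^-$ fails at the torsion primes, but this does not decide whether a section exists there. The analogous existence question for cross-sections of $G\to G/\!\!/G$, with $G$ semisimple, was settled by Popov [P].

### New results

Consider the following groups, where $\mu_2$ is embedded diagonally and $m\ge1$:
$$
\begin{gathered}
\mathrm{SO}_n\ (n\ge3),\qquad \mathrm{Spin}_7,\ \mathrm{Spin}_8,\ \mathrm{Spin}_9,\qquad G_2,\qquad F_4,\\
(\mathrm{Sp}_{2n_1}\times\dots\times\mathrm{Sp}_{2n_m})/\mu_2\quad\text{with some }n_j\text{ odd}.
\end{gathered}\tag{$*$}
$$
Call $G$ *2-admissible* if it is a direct product of groups from $(*)$ and a group for which $2$ is not a torsion prime.

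**Theorem A.** *Let $k$ be a field of characteristic $p\ge0$. The following are equivalent.*

- **(a)** *$G$ has a section over $k$.*
- **(b)** *There is a linear subspace $\mathfrak s\subset\mathfrak b^-_k$ such that $\chi:e+\mathfrak s\to\mathfrak c_k$ is an isomorphism.*
- **(c)** *$H^*(BG(\mathbb C);k)$ is a polynomial ring.*
- **(d)** *Either $p$ is not a torsion prime of $G$, or $p=2$ and $G$ is 2-admissible.*

**Theorem B.** *Let $k$ be any commutative ring. Then $G$ has a section over $k$ if and only if every torsion prime $p$ of $G$ satisfies one of the following:*

- *$p$ is invertible in $k$;*
- *$p=2$, the group $G$ is 2-admissible, and $2k=4k$.*

So the hypothesis of [AFV] is necessary over fields of odd characteristic and over domains of characteristic $0$, even for sections with values in the stack. It is not necessary in characteristic $2$. For example, $F_4$ then has a slice, with invariants of degrees $2,3,8,12$.

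The obstruction is finer than the singularity of $\mathfrak c_k$. In characteristic $2$, the group $\mathrm{Spin}_n$ has no section for $n\ge10$, although its ring of invariants is polynomial by Totaro [T].

The third theorem puts the section in companion form. Let $\Lambda$ be $\mathbb Z$ with the torsion primes inverted, and let $S=\Lambda[\mathfrak t]$. Over $\Lambda$, the map $M\to\mathfrak c$ is an $N$-torsor [AFV]. We call
$$\mathfrak c=[M/N]\longrightarrow[\mathfrak g/G]$$
the *companion section*. It depends only on the pinning, and it gives a section over every $\Lambda$-algebra.

To a $G$-module $V$, finite free over $\Lambda$, this section attaches an $A_\Lambda$-module $\mathcal E(V)$ with an endomorphism $\Theta$. Each invariant tensor on $V$ gives a tensor on $\mathcal E(V)$ that is killed by $\Theta$. Let $y_i(t)=\exp(tf_i)$ be the root subgroup of $-\alpha_i$, and let $s_i$ be the simple reflection.

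**Theorem C.** *We have $A_\Lambda=S^W$, and the following hold.*

1. *For every $G$ and $V$,*
$$\mathcal E(V)=\{\phi\in S\otimes V:\ \phi(s_ix)=y_i(\alpha_i(x))\,\phi(x)\text{ for all }i\},$$
*and $(\Theta\phi)(x)=(e+x)\phi(x)$.*

2. *Let $V$ be minuscule, with lowest weight $\mu$ and standard weight basis $(v_\nu)$. Then $\phi\mapsto\phi_\mu$ identifies $\mathcal E(V)$ with $S^{W_\mu}$, the normalization of the spectral algebra $A_\Lambda[\mu]$. It identifies $\Theta$ with multiplication by $\mu$. An invariant $d$-linear form $\tau$ on $V$ induces the $A_\Lambda$-valued form*
$$(b_1,\dots,b_d)\longmapsto\sum_{\nu_1+\dots+\nu_d=0}\tau(v_{\nu_1},\dots,v_{\nu_d})\prod_{j=1}^d\frac{b_j^{\nu_j}}{D_{\nu_j}}, \tag{1}$$
*where $b^{w\mu}=w(b)$, and $D_\nu$ is the product of the positive roots $\alpha$ with $\langle\nu,\alpha^\vee\rangle=1$.*

3. *For the standard representations of $\mathrm{GL}_n$, $\mathrm{Sp}_{2n}$, $\mathrm{SO}_{2n+1}$ and $G_2$, we have $\mathcal E(V)=A_\Lambda[z]/(\det(z-\Theta))$, with $\Theta=z$. For $F_4\subset E_6$ and the 27-dimensional module, $\mathcal E(V)$ is the base change of the degree 27 algebra of $E_6$ in part 2.*

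Part 3, together with part 2 for $\mathrm{SO}_{2n}$, recovers the main theorem of [HN]. For $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n}$, formula (1) is a trace form twisted by the inverse different, as in [HN]. It also gives the cubic form on the degree 27 cover of $E_6$, and the symplectic and quartic forms on the degree 56 cover of $E_7$. For $E_8$, which has no nontrivial minuscule module, only part 1 applies.

Theorems A and B are the main results. In Theorem C, the isomorphism in part 2 is known over $\mathbb C$ [FM], and what we add is its integral form and formula (1). The idea of pulling back to $e+\mathfrak t$ goes back to Kostant and to [FM]. Formula (1) is suggested by equivariant localization on the affine Grassmannian, as in Yun and Zhu [YZ].

## 2. Standard facts

Let $X$ and $Y$ be the character and cocharacter lattices of $T$. We drop the subscript $k$ when the base is clear. Taking invariants commutes with flat base change.

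**(K1)** ([AFV, §2.3], using [Sp, §2].) Over a field of characteristic $p$, the map $\operatorname{ad}e:\mathfrak n\to\mathfrak g$ is injective if and only if $p$ is not a torsion prime. There is a direct summand $\mathfrak s\subset\mathfrak b^-_\Lambda$ such that $N\times(e+\mathfrak s)\to M$ and $e+\mathfrak s\to\mathfrak c_k$ are isomorphisms over every $\Lambda$-algebra $k$.

**(K2)** ([B1, 14.25], [CR], [BC].) Over an algebraically closed field, every element of $\mathfrak g$ is conjugate to some $x+u$ with $x\in\mathfrak t$ and $u\in\mathfrak u$, and $\chi(x+u)=\chi(x)$. So the restriction $A\to k[\mathfrak t]^W$ is injective. It is bijective if $G$ is *root-smooth*, meaning that no root vanishes on $\mathfrak t$. Root-smoothness fails only if $p=2$ and $G$ has a direct factor $\mathrm{Sp}_{2n}$ with $n\ge1$.

**(K3)** ([Sp, §5], [Ke].) Over any algebraically closed field, the orbit of $e$ is dense in the nilpotent cone $\mathcal N=G\cdot\mathfrak u$.

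Let $\mathfrak g_j$ be the part of $\mathfrak g$ of height $j$. Let $\rho^\vee$ be the cocharacter of the adjoint torus that defines this grading. The action
$$z*\xi=z\operatorname{Ad}(\rho^\vee(z)^{-1})\xi$$
of $\mathbb G_m$ has weight $1-j$ on $\mathfrak g_j$, so it contracts $M$ to $e$. A homogeneous invariant $I$ of degree $d$ satisfies $I(z*\xi)=z^dI(\xi)$. Over a field, this and (K3) give two facts that we use repeatedly.

**(R1)** The differential $dI_e$ vanishes on $\mathfrak g_j$ unless $j=1-d$.

**(R2)** Invariants with independent differentials at some point of $\mathcal N(\bar k)$ have independent differentials at $e$. Indeed, the condition is open and $G$-stable.

## 3. A differential criterion

Let $k$ be a field. Fix a faithful representation of $G$ over $\mathbb Z$. Call a graded subalgebra $A'\subset A$ *large* if it contains the coefficients of the characteristic polynomial of this representation.

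If $A'$ is large, then $k[\mathfrak t]$ is finite over $A'$. Hence $A'$ is a finitely generated domain of dimension $r$, and the zero set of $A'_+$ in $\mathfrak g$ is $\mathcal N$.

**Lemma 1.**

1. *Suppose homogeneous $I_1,\dots,I_r\in A$ have independent differentials at $e$. Then $A=k[I_1,\dots,I_r]$, condition (b) holds, and $\chi|_M$ is smooth.*
2. *Let $A'$ be large. Suppose some $G$-torsor $P\to\operatorname{Spec}A'$ admits a morphism to $\mathfrak g$ over $\operatorname{Spec}A'$. Then $A'$ contains such elements $I_1,\dots,I_r$. In particular, $A'=A$.*

*Proof.* (1) By (R1), there is a graded subspace $\mathfrak s\subset\mathfrak b^-$ on which the differentials form a basis of the dual. The map $(I_1,\dots,I_r):e+\mathfrak s\to\mathbb A^r$ is equivariant for actions of $\mathbb G_m$ with positive weights. It is an isomorphism on tangent spaces at the fixed points, so it is an isomorphism by the graded Nakayama lemma.

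Thus $A\to k[e+\mathfrak s]$ is a surjection between domains of dimension $r$, and is therefore bijective. The smooth locus of $\chi|_M$ is open, is stable under $*$, and contains $e$. So it is all of $M$.

(2) Choose $y\in P(\bar k)$ above the origin. Its image $\xi$ lies in $\mathcal N$. Since $P\to\operatorname{Spec}A'$ is smooth, the composite
$$(A'_+/A'^2_+)\otimes\bar k\longrightarrow T^*_\xi\mathfrak g\longrightarrow T^*_yP$$
is injective. Its source has dimension at least $r$. Now apply (R2). ∎

Put $\delta(G)=\dim\{dI_e:I\in A\}$. Lemma 1 shows that $\delta(G)\le r$, and that
$$\text{(a)}\iff\text{(b)}\iff\delta(G)=r .$$
The number $\delta$ is unchanged by field extension and is additive in direct products. To prove (a) ⇔ (d), we may therefore assume that $k$ is algebraically closed. We may also assume that $G$ is *indecomposable*, meaning not a nontrivial direct product.

## 4. The obstruction: (a) implies (d)

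Let $k$ be algebraically closed of characteristic $p>0$. Let $W_0$ be the kernel of the action of $W$ on $Y/pY$, or equivalently on $\mathfrak t$. Let $F\subset N$ be the scheme-theoretic stabilizer of $e$.

**Lemma 2.** *If $G$ is root-smooth and has a section over $k$, then $\dim_k k[F]\le|W_0|$.*

*Proof.* We first show that $F(k)=\{1\}$. Write $n\in F(k)$ in Bruhat form $u\dot wb$. Then $\operatorname{Ad}(\dot w)\operatorname{Ad}(b)e\in\mathfrak u$. The element $\operatorname{Ad}(b)e$ has a nonzero component in each simple root space, so $w\alpha_i>0$ for all $i$. Hence $w=1$ and $n\in B\cap N=\{1\}$.

By Lemma 1, the scheme $Z=M\times_{\mathfrak c}\mathfrak t$ is smooth of dimension $\dim N+r$. It is connected, because $\mathbb G_m$ contracts it to $(e,0)$. Consider
$$\psi:N\times\mathfrak t\to Z,\qquad(n,x)\mapsto(\operatorname{Ad}(n)(e+x),\,x).$$
Its fibre over $(e+x,x)$ is the stabilizer scheme $N_{e+x}$.

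Let $\mathbb G_m$ act on $N$ by conjugation by $\rho^\vee(z)^{-1}$, and on $\mathfrak t$ by scaling. Then $\psi$ is equivariant and all weights are positive. The fibre $F$ over the fixed point is finite, so $\psi$ is finite by graded Nakayama. A finite morphism between smooth varieties of equal dimension is flat. Hence every $N_{e+x}$ has the same length as $F$.

Choose $x\in\mathfrak t$ on which no root vanishes and whose stabilizer in $W$ is $W_0$. The centralizer scheme $G_x$ contains $T$ and has Lie algebra $\mathfrak t$. So it is smooth, with identity component $T$ and component group $W_0$.

Since no root vanishes on $x$, we have $e+x=\operatorname{Ad}(u)x$ for some $u\in U$. The subgroup scheme $N_{e+x}\subset uG_xu^{-1}$ meets $uTu^{-1}\subset B$ trivially. It therefore embeds in $W_0$. ∎

**Lemma 3.** *If $p$ is odd, then $W_0=1$. If $p=2$ and $G$ is indecomposable, then either $W_0\subset\{\pm1\}$, or $G$ is $\mathrm{SO}_n$ or $\mathrm{Sp}_{2n}$.*

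*Proof.* By Minkowski's lemma, an integer matrix of finite order that is congruent to $1$ modulo an integer $\ge3$ is the identity. This settles odd $p$.

Let $p=2$. Each $w\in W_0$ satisfies $w^2\equiv1\pmod 4$, so $w^2=1$. Thus $W_0$ is abelian, and the operators $(1\pm w)/2$ are commuting idempotents of $Y$. So $Y$ is the direct sum of the simultaneous eigenlattices of $W_0$, and $W$ permutes these.

Group the nonzero eigenlattices into $W$-orbits. This gives a $W$-stable decomposition of $Y$. Each operator $1-s_\alpha=\alpha^\vee\otimes\alpha$ has rank one, so it is supported on a single summand. The root datum therefore decomposes accordingly, and by indecomposability there is only one orbit. If this orbit consists of one eigenlattice, then $W_0\subset\{\pm1\}$.

Otherwise, some reflection $s$ moves an eigenlattice, and $1-s$ is injective on that eigenlattice. So all the eigenlattices have rank one. Hence $Y=\mathbb Z^r$, and $W$ acts by signed permutations, transitively on the axes.

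The reflections are then sign changes and signed transpositions. So the roots are among $\pm\varepsilon_i\pm\varepsilon_j$, $\pm\varepsilon_i$, $\pm2\varepsilon_i$, with their usual coroots. The transpositions connect all the indices. After changing signs along a spanning tree, all $\varepsilon_i-\varepsilon_j$ are roots.

Thus $G$ is $\mathrm{GL}_r$, $\mathrm{SO}_{2r}$, $\mathrm{SO}_{2r+1}$ or $\mathrm{Sp}_{2r}$. The first of these has $W_0=1$. ∎

*Proof of (a) ⇒ (d).* Let $G$ be indecomposable with a section, and let $p$ be a torsion prime. We must show that $p=2$ and that $G$ is in $(*)$. We may assume that $G$ is not $\mathrm{SO}_n$. It is not $\mathrm{Sp}_{2n}$, which has no torsion primes, so it is root-smooth.

By (K1), the space $K=\operatorname{Lie}F=\ker(\operatorname{ad}e|_{\mathfrak n})$ is nonzero. Lemmas 2 and 3 then force
$$p=2,\qquad W_0=\{\pm1\},\qquad\dim k[F]=2,\qquad\dim K=1. \tag{2}$$
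Since $-1\in W$, the group $G$ is semisimple and $\pi_1(G)$ is killed by $2$. Its components have types among
$$C_n\ (n\ge1),\quad B_n\ (n\ge3),\quad D_{2n}\ (n\ge2),\quad G_2,\quad F_4,\quad E_7,\quad E_8. \tag{3}$$

The space $K$ is the direct sum of the spaces $K_j=K\cap\mathfrak g_{-j}$. Let $Q^\vee$ be the coroot lattice. Then $K_1\cong\ker(Q^\vee\otimes k\to Y\otimes k)$, so $\dim K_1=\dim_{\mathbb F_2}\pi_1(G)$.

The following vectors, in Bourbaki's coordinates, are killed by $\operatorname{ad}e$ in characteristic $2$.

| Type | Height $j$ | Vector in $K_j$ |
|---|---|---|
| $G_2$ | 3 | $f_{2\alpha_1+\alpha_2}$ |
| $B_3$ | 3 | $f_{\varepsilon_1}+f_{\varepsilon_2+\varepsilon_3}$ |
| $D_4$ | 3 | $f_{\varepsilon_1-\varepsilon_4}+f_{\varepsilon_1+\varepsilon_4}+f_{\varepsilon_2+\varepsilon_3}$ |
| $B_5$ | 5 | $f_{\varepsilon_1}+f_{\varepsilon_2+\varepsilon_5}+f_{\varepsilon_3+\varepsilon_4}$ |
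| $D_6$ | 5 | $f_{\varepsilon_1-\varepsilon_6}+f_{\varepsilon_1+\varepsilon_6}+f_{\varepsilon_2+\varepsilon_5}+f_{\varepsilon_3+\varepsilon_4}$ |

Indeed, in each bracket with $e$, every root vector occurs either twice with coefficient $\pm1$ or once with coefficient $\pm2$. These vectors lie in $K$ whenever the diagram is a subdiagram of that of $G$, because the remaining $e_i$ commute with them.

*Suppose some component is not of type $C$.* It contains $G_2$, $B_3$ or $D_4$, so $K_3\ne0$. By (2), $K_1=K_5=0$. Hence $G$ is simply connected, and being indecomposable, it is almost simple. Its diagram contains neither $B_5$ nor $D_6$. So $G$ is $\mathrm{Spin}_7$, $\mathrm{Spin}_8$, $\mathrm{Spin}_9$, $G_2$ or $F_4$.

*Suppose all components are of type $C$.* Then $\pi_1(G)\neq1$, since $2$ is a torsion prime. By (2), $|\pi_1(G)|=2$. So $G=(\prod_j\mathrm{Sp}_{2n_j})/\mu_2$, and $\mu_2$ is diagonal by indecomposability. It remains to exclude the case where every $n_j$ is even.

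Assume that it holds. Realize the $j$-th symplectic space as $V_j=k[z]/(z^{2n_j})$, with $\omega(a,b)$ the coefficient of $z^{2n_j-1}$ in $ab$. This form is perfect, and it is alternating in characteristic $2$. For the pinning given by the monomial basis, $e$ is multiplication by $z$.

Over $R=k[t]/(t^4)$ we have $(z+t)^{2n_j}=z^{2n_j}$. So $a(z)\mapsto a(z+t)$ is a ring automorphism of each $V_j\otimes R$. It is unitriangular and preserves the top coefficient, so it defines a point of $N(R)$.

This point conjugates $e$ to $e+t\cdot1$. The scalar $1$ spans $\operatorname{Lie}\mu_2$, which maps to zero in $\mathfrak g$. We obtain a closed immersion $\operatorname{Spec}R\to F$. Hence $\dim k[F]\ge4$, contradicting (2). ∎

## 5. Sections in characteristic 2: (d) implies (a)

By (K1), it suffices to treat the groups in $(*)$ over an algebraically closed field of characteristic $2$. They are root-smooth, so $A=k[\mathfrak t]^W$. In each case we find $r$ homogeneous invariants with independent differentials at $e$. By (R2), independence may be checked at a nilpotent element of a reductive subalgebra.

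### 5.1. The groups $\mathrm{SO}_n$, $\mathrm{Spin}_7$ and $G_2$

These contain $H=\mathrm{GL}_{\lfloor n/2\rfloor}$, $\mathrm{SL}_4$ and $\mathrm{SL}_3$ respectively, with the same maximal torus. The group $W$ is generated by $W_H$ together with sign changes in the first case, and together with $-1$ in the other two.

So $k[\mathfrak t]^W=k[\mathfrak t]^{W_H}$, and every invariant of $H$ extends to an invariant of $G$. Now apply (K1) to $H$.

### 5.2. The groups $(\prod_j\mathrm{Sp}_{2n_j})/\mu_2$ with $n_1$ odd

Let $\tilde G$ be the group of tuples of symplectic similitudes with a common multiplier. It is root-smooth, has rank $r+1$, and has no torsion primes. We have $G=\tilde G/\mathbb G_m$ and $\mathfrak g=\tilde{\mathfrak g}/k\cdot1$.

Let $\sigma$ be the differential of the multiplier. Let $x_{ji}$ and $\sigma-x_{ji}$ be the weights of the $j$-th standard representation, and put $u_{ji}=x_{ji}(x_{ji}+\sigma)$. The sign changes act by $x_{ji}\mapsto x_{ji}+\sigma$. So the invariant ring of $\tilde G$ is generated by $\sigma$ and the coefficients of the polynomials
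$$g_j(z)=\prod_{i=1}^{n_j}(z+u_{ji}).$$

Translation by the scalar $t\cdot1$ fixes $\sigma$ and adds $t^2+\sigma t$ to every $u_{ji}$. Since $n_1$ is odd, it adds the same amount to $b=\sum_iu_{1i}$. Hence $\sigma$ and the coefficients of the $g_j(z+b)$ are translation invariant on $\tilde{\mathfrak t}$. By (K2), they are translation invariant on $\tilde{\mathfrak g}$, so they descend to $\mathfrak g$.

Omit the leading coefficients, and omit the subleading coefficient of $g_1(z+b)$, which is zero. This leaves $r$ homogeneous invariants, counting $\sigma$. Together with $b$ they generate the invariant ring of $\tilde G$. By (K1) for $\tilde G$, their differentials at $e$ are independent.

### 5.3. The groups $\mathrm{Spin}_8\subset\mathrm{Spin}_9\subset F_4$

These groups share a maximal torus, and $X$ is the weight lattice of $D_4$. Let $Q$ be the root lattice of $D_4$. Then $2X\subset Q$, and both $\bar Q=Q/2X$ and $X/Q$ have order $4$.

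Regard elements of $X/2X$ as linear forms on $\mathfrak t$. The polynomial
$$L(z)=\prod_{u\in\bar Q}(z+u)=z^4+c_2z^2+c_3z$$
is additive in $z$ and vanishes on $\bar Q$.

Let $\omega_1,\omega_2,\omega_3$ be the vector and half-spin fundamental weights of $D_4$. They represent the nonzero classes of $X/Q$. Put
$$d_a=L(\omega_a),\qquad q=d_1d_2+d_1d_3+d_2d_3 .$$
Each $d_a$ depends only on the class of $\omega_a$, and $d_1+d_2+d_3=0$.

The group $W(F_4)$ preserves $Q$, so it fixes $c_2,c_3$ and permutes the $d_a$. The subgroup $W(B_4)$ fixes $d_1$, and $W(D_4)$ fixes every $d_a$. We obtain the following invariants.

| Group | Invariants | Degrees |
|---|---|---|
| $\mathrm{Spin}_8$ | $c_2,\ c_3,\ d_1,\ d_2$ | $2,3,4,4$ |
| $\mathrm{Spin}_9$ | $c_2,\ c_3,\ d_1,\ q$ | $2,3,4,8$ |
| $F_4$ | $c_2,\ c_3,\ q,\ d_1d_2d_3$ | $2,3,8,12$ |

At a common zero in $\mathfrak t$ of any row, $L(z)=z^4$ and all $d_a$ vanish. So $\bar Q$ and the $\omega_a$ vanish there, and the point is $0$. By (K2), the zero set of each row in $\mathfrak g$ is $\mathcal N$.

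**The group $\mathrm{Spin}_8$.** Number the simple roots so that $\alpha_0$ is central and $\alpha_a$ corresponds to $\omega_a$. Then $\alpha_1\equiv\alpha_2\equiv\alpha_3\pmod{2X}$, and $\bar Q=\{0,\alpha_0,\alpha_1,\alpha_0+\alpha_1\}$.

For $\{a,b,c\}=\{1,2,3\}$, consider the subgroup $\mathrm{SL}_4$ with simple roots $\alpha_a,\alpha_0,\alpha_b$. On its Cartan subalgebra we have $\omega_c=0$, and the weights of its standard representation are $\omega_a+\bar Q$. So on $\mathfrak{sl}_4$ we have $d_c=0$ and $d_a=d_b$, and the characteristic polynomial is
$$L(z+\omega_a)=z^4+c_2z^2+c_3z+d_a .$$

Let $\beta$ be a positive root of this $\mathrm{SL}_4$. A suitable cocharacter centralizing $\mathrm{SL}_4$ contracts $e_c$ to $0$. So every invariant takes the same value at $e+tf_\beta$ as at $e-e_c+tf_\beta\in\mathfrak{sl}_4$. The characteristic polynomial of the latter is $z^4+tz^{3-\operatorname{ht}\beta}$.

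Hence $c_2$ and $c_3$ have nonzero differentials at $e$. The differentials of $(d_a,d_b,d_c)$ take the values $(1,1,0)$ on $f_{\alpha_a+\alpha_0+\alpha_b}$. Taking $c=1$ and $c=2$ shows that the differentials of $d_1$ and $d_2$ are independent. By (R1), all four differentials are independent.

**Reduction for $\mathrm{Spin}_9$ and $F_4$.** We treat these groups in this order. The degrees are distinct, so by (R1) it suffices to show that each differential at $e$ is nonzero. For the first three invariants, this follows from the preceding row and (R2).

The fourth invariant has degree equal to the Coxeter number $h$. Let $\theta$ be the highest root, and put $\xi=e+f_\theta$. Since $z*\xi=e+z^hf_\theta$, an invariant $I$ of degree $d$ satisfies $I(\xi)=0$ if $0<d<h$, and $I(\xi)=dI_e(f_\theta)$ if $d=h$.

So if the fourth differential were zero, all four invariants would vanish at $\xi$, and $\xi$ would be nilpotent. We show that it is not.

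**The group $\mathrm{Spin}_9$.** The spin module has a basis $v_J$, where $J\subset\{1,2,3,4\}$ records the plus signs of the weight. For $i\le3$, the operator $e_i$ replaces $i+1$ by $i$. The operator $e_4$ adjoins $4$, and $f_\theta$ removes both $1$ and $2$. An impossible operation gives zero. In characteristic $2$, the element $\xi$ acts by
$$v_\emptyset\mapsto v_4\mapsto v_3\mapsto v_2+v_{34}\mapsto v_1\mapsto v_{14}\mapsto v_{13}\mapsto v_{12}+v_{134}\mapsto v_\emptyset .$$
So $\xi$ is not nilpotent.

**The group $F_4$.** Use Bourbaki's numbering, and write a root as its string of coefficients. Then $\theta=2342$, and the short positive roots are
$$0001,\ 0010,\ 0011,\ 0110,\ 0111,\ 1110,\ 0121,\ 1111,\ 1121,\ 1221,\ 1231,\ 1232 .$$
Let $\gamma$ be a short root and let $\beta\ne-\gamma$ be any root. In characteristic $2$, the bracket $[e_\beta,e_\gamma]$ is $e_{\beta+\gamma}$ if $\beta+\gamma$ is a short root, and is zero otherwise.

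Put $h_3=[e_3,f_3]$. Among $\alpha_1,\dots,\alpha_4,\theta$, only $\alpha_4$ has odd pairing with $\alpha_3^\vee$. Therefore $\operatorname{ad}\xi$ acts by
$$
\begin{aligned}
f_{1231}&\mapsto f_{1221}\mapsto f_{1121}\mapsto f_{0121}+f_{1111}\mapsto f_{1110}\mapsto f_{0110}\mapsto f_{0010}\\
&\mapsto h_3\mapsto e_{0001}\mapsto e_{0011}\mapsto e_{0111}\mapsto e_{1111}+e_{0121}\mapsto f_{1231}.
\end{aligned}
$$
So $\xi$ is not nilpotent. This completes the proof that (a), (b) and (d) are equivalent. ∎

## 6. The topological criterion: (c) is equivalent to (d)

In this section, groups are replaced by their compact forms. We use three published results.

**(T1)** ([B3], [St].) The characteristic of $k$ is not a torsion prime if and only if $H^*(BG;k)$ is concentrated in even degrees. In that case the ring is polynomial.

**(T2)** ([Q].) The Krull dimension of $H^*(BG;\mathbb F_2)$ is the maximal rank of an elementary abelian 2-subgroup. Its minimal primes correspond to the conjugacy classes of maximal elementary abelian 2-subgroups. The ring $H^*(BT;\mathbb F_2)$ is finite over it.

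**(T3)** ([B2], [Kn, Theorem 5.2].) The ring $H^*(BG;\mathbb F_2)$ is polynomial for $\mathrm{SO}(n)$, $\mathrm{Spin}(7)$, $\mathrm{Spin}(8)$, $\mathrm{Spin}(9)$, $G_2$ and $F_4$. It is not polynomial for $\mathrm{Spin}(n)$ with $n\ge10$, for simply connected $E_7$, or for $E_8$.

If $p\ne2$, classes of odd degree have square zero, so (T1) gives the equivalence. From now on the coefficients are $\mathbb F_2$. A tensor product of connected graded algebras is polynomial if and only if each factor is. So we may assume that $G$ is indecomposable and that $2$ is a torsion prime.

*Proof of (d) ⇒ (c).* By (T3), only $G=H/\{\pm1\}$ remains, where $H=\prod_j\mathrm{Sp}(n_j)$ and $n_1$ is odd. The group $G'=(H\times\mathrm{Sp}(1))/\{\pm1\}$ acts on $V_j=\mathbb H^{n_j}$ by left and right multiplication. There are fibrations
$$BH\to BG'\to B\mathrm{SO}(3),\qquad B\mathrm{Sp}(1)\to BG'\to BG .$$

The Stiefel–Whitney classes $w_{4i}(V_j)$, for $1\le i\le n_j$, restrict to polynomial generators of $H^*(BH)$. By Leray–Hirsch, $H^*(BG')$ is the polynomial ring on these classes over $\mathbb F_2[w_2,w_3]$.

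Since $n_1$ is odd, $w_4(V_1)$ restricts to the generator of $H^*(B\mathrm{Sp}(1))$. By Leray–Hirsch again, $H^*(BG')=H^*(BG)[w_4(V_1)]$. So $H^*(BG)\cong H^*(BG')/(w_4(V_1))$ is polynomial. ∎

*Proof of (c) ⇒ (d).* We may assume $G\ne\mathrm{SO}(n)$. Then $G$ is root-smooth at $2$, and $W_0\subset\{\pm1\}$ by Lemma 3. No root is trivial on $T[2]$, so the centralizer of $T[2]$ is an extension of $W_0$ by $T$.

The ring $H^*(BG)$ is a domain. By (T2), every elementary abelian 2-subgroup is conjugate into a maximal one containing $T[2]$, and hence into this centralizer. Therefore:

**(†)** Every elementary abelian 2-subgroup has a subgroup of index at most $|W_0|$ that lies in a torus.

By (T2), the ring $H^*(BG)$ has at most $r+\log_2|W_0|$ polynomial generators. At least $r$ of them have even degree, since $H^*(BT)$ is finite over the ring. At least one has odd degree, by (T1). So $W_0=\{\pm1\}$, and there is exactly one generator $w$ of odd degree.

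As in §4, the group $G$ is semisimple, its components are in (3), and $\pi_1(G)=(\mathbb Z/2)^a$. If $a=0$, then $G$ is almost simple, and (T3) puts it in $(*)$.

Suppose $a\ge1$. We have $H^1(BG)=0$ and $H_2(BG;\mathbb Z)=(\mathbb Z/2)^a$. So $\mathrm{Sq}^1$ is injective on $H^2(BG)=\mathbb F_2^a$, and there are at least $a$ generators of degree $3$. Hence $a=1$ and $\deg w=3$.

Let $\tilde G$ be the universal cover, and put $G''=(\tilde G\times S^1)/\mu_2$. Consider the Serre spectral sequence of $BS^1\to BG''\to BG$. Since $\pi_1(G'')=\mathbb Z$, both $H^2(BG'')$ and $H^2(BG)$ have dimension one. So the generator $u\in H^2(BS^1)$ does not survive, and $d_3u=w$. It follows that
$$E_4=H^*(BG)/(w)\otimes\mathbb F_2[u^2],$$
which is concentrated in even degrees. By (T1), $2$ is not a torsion prime for $G''$. So all components have type $C$, and $G=(\prod_j\mathrm{Sp}(n_j))/\{\pm1\}$.

Suppose every $n_j$ is even. In $\mathrm{Sp}(2)$, the scalar quaternion group and the dihedral subgroup of order $8$ of $\mathrm O(2)$ generate an extraspecial group $\Gamma$ of order $32$. Embed $\Gamma$ block-diagonally in every factor. Its image in $G$ is $(\mathbb Z/2)^4$.

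The preimage in $\tilde G$ of a maximal torus is a torus. So by (†), $\Gamma$ has an abelian subgroup of order at least $16$. But abelian subgroups of $\Gamma$ have order at most $8$. Hence some $n_j$ is odd. This completes the proof of Theorem A. ∎

## 7. Arbitrary rings: proof of Theorem B

*Sufficiency.* If all torsion primes are invertible, use (K1). Otherwise $G$ is 2-admissible and $2=4a$ for some $a\in k$. The idempotent $2a$ splits $k$ as $k_1\times k_2$, with $2$ invertible in $k_1$ and zero in $k_2$. Over $k_1$, use (K1). Over $k_2$, use Theorem A and flat base change from $\mathbb F_2$.

*Necessity.* Let $P\to\mathfrak g_k$ be a section, and let $\mathfrak m$ be a maximal ideal containing a torsion prime $p$. It suffices to show that $p=2$, that $G$ is 2-admissible, and that $2=0$ in $k_{\mathfrak m}$. Indeed, the equality $2k=4k$ can be checked at the maximal ideals containing $2$. By flat base change, assume that $k$ is local, with residue field $\kappa$ of characteristic $p$.

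The map $A_k\to\mathcal O(P)$ is faithfully flat, hence universally injective. It factors through $k[\mathfrak g]$. So $A'=A_k\otimes_k\kappa$ injects into $\kappa[\mathfrak g]$, and it is a large subalgebra of $A_\kappa$.

Apply Lemma 1 to the torsor $P_\kappa\to\operatorname{Spec}A'$. It shows that $A'=A_\kappa$ and that $G$ has a section over $\kappa$. By Theorem A, $p=2$ and $G$ is 2-admissible. In particular, $G$ has a direct factor $G_1$ from $(*)$.

We now choose $I\in A_\kappa$ and $w\in W$, both coming from $G_1$.

- If $G_1=\mathrm{SO}_n$, take $I|_{\mathfrak t}=\sum_i\varepsilon_i$, and let $w$ be a product of sign changes that negates $\varepsilon_1$.
- Otherwise, take a nonzero invariant $I$ of degree $1$ or $3$ from §5, and let $w$ be $-1$ on that factor.

In both cases $w$ acts on the monomials of $k[\mathfrak t]$ by signs, and it negates some monomial occurring in $I|_{\mathfrak t}$. Since $A'=A_\kappa$, we can lift $I$ to $A_k$. The restriction of the lift to $\mathfrak t$ is $w$-invariant, and its coefficient at that monomial is a unit $u$. So $u=-u$, and $2=0$ in $k$. ∎

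## 8. The companion form: proof of Theorem C

We work over $\Lambda$ and write $A=A_\Lambda$. By (K1) and (K2), the map $A\to S$ is injective modulo every prime of $\Lambda$. So $S/A$ is torsion-free. Since $A\otimes\mathbb Q=S^W\otimes\mathbb Q$, we get $A=S^W$.

By definition, $\mathcal E(V)$ is the module of $N$-equivariant morphisms $\phi:M\to V$, and $(\Theta\phi)(\xi)=\xi\,\phi(\xi)$.

**Part 1.** Put $h_i=[e_i,f_i]$. For $x\in\mathfrak t$ we have
$$\operatorname{Ad}(y_i(t))(e+x)=e+x-th_i+(t\alpha_i(x)-t^2)f_i .$$
So $y_i(\alpha_i(x))$ carries $e+x$ to $e+s_ix$.

By (K1), there is a morphism $n:\mathfrak t\to N$ such that $\operatorname{Ad}(n(x))^{-1}(e+x)$ is the point of $e+\mathfrak s$ above $\chi(x)$. Since $N$ acts freely on $M$,
$$n(s_ix)=y_i(\alpha_i(x))\,n(x).$$

Restriction to $e+\mathfrak s$ identifies $\mathcal E(V)$ with $A\otimes V$. The element corresponding to $\phi_0\in A\otimes V$ restricts on $e+\mathfrak t$ to $n(x)\phi_0(\chi(x))$. On the other hand, $\phi\in S\otimes V$ satisfies the equations of part 1 exactly when $n(x)^{-1}\phi(x)$ lies in $S^W\otimes V=A\otimes V$. This proves part 1.

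**Part 2.** The standard basis satisfies $e_iv_\nu=v_{\nu+\alpha_i}$ and $f_iv_{\nu+\alpha_i}=v_\nu$ whenever $\langle\nu,\alpha_i^\vee\rangle=-1$. The operators $e_i$ and $f_i$ kill the other basis vectors. Every weight is reached from $\mu$ by such steps, and $y_i(t)=1+tf_i$.

Write $\phi=\sum_\nu\phi_\nu v_\nu$. The equations of part 1 give
$$\phi_{\nu+\alpha_i}=\frac{s_i\phi_\nu-\phi_\nu}{\alpha_i}\quad\text{if }\langle\nu,\alpha_i^\vee\rangle=-1,\qquad s_i\phi_\nu=\phi_\nu\quad\text{otherwise}. \tag{4}$$
So $\phi_\mu$ determines $\phi$. It is fixed by the simple reflections that fix $\mu$, and these generate $W_\mu$. Since $e$ raises weights, $(\Theta\phi)_\mu=\mu\,\phi_\mu$.

The injection $\mathcal E(V)\to S^{W_\mu}$ is a map between $A$-modules of the same generic rank $|W/W_\mu|$. So each $b\in S^{W_\mu}$ equals $\phi_\mu$ for some *rational* solution $\phi$ of the equations. The divided differences in (4) preserve $S$, so this solution is polynomial. Thus $\mathcal E(V)\cong S^{W_\mu}$. This ring is normal, is finite over $A$, and has the same fraction field as $A[\mu]$ by Galois theory. So it is the normalization of $A[\mu]$.

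It suffices to check (1) at regular points $x\in\mathfrak t(\mathbb C)$. Let $u(x)\in U$ be the unique element with $\operatorname{Ad}(u(x))x=e+x$. Let $\phi$ correspond to $b$, and put $\eta(x)=u(x)^{-1}\phi(x)$. We claim that
$$\eta_\nu=b^\nu/D_\nu\quad\text{for every weight }\nu. \tag{5}$$
This holds for $\nu=\mu$, because $U$ does not change the lowest component.

Put $a=\alpha_i(x)$. Then $\eta(s_ix)=m\,\eta(x)$, where $m=u(s_ix)^{-1}y_i(a)\,u(x)$. The element $m$ carries $x$ to $s_ix$, so it normalizes $T$. By the Bruhat decomposition, the double coset $Uy_i(a)U$ contains exactly one element normalizing $T$. In the root $\mathrm{SL}_2$, that element is
$$
\begin{pmatrix}1&-a^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\a&1\end{pmatrix}
\begin{pmatrix}1&-a^{-1}\\0&1\end{pmatrix}
=\begin{pmatrix}0&-a^{-1}\\a&0\end{pmatrix}.
$$

So if $\langle\nu,\alpha_i^\vee\rangle=-1$, then $m\,v_{s_i\nu}=a\,v_\nu$, and therefore $\eta_{s_i\nu}=s_i(\eta_\nu)/\alpha_i$. Since $s_i$ permutes the positive roots other than $\alpha_i$, we also have $D_{s_i\nu}=\alpha_i\,s_i(D_\nu)$. This proves (5) by induction.

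Finally, invariance of $\tau$ gives
$$\tau(\phi_1(x),\dots,\phi_d(x))=\tau(\eta_1(x),\dots,\eta_d(x)).$$
Substituting (5) on the right gives (1).

**Part 3.** In the four standard representations, the weight lines form a chain. Consecutive lines lie in a simple root string with at most three terms. Strings with three terms occur only for $\mathrm{SO}_{2n+1}$ and $G_2$, where $2\in\Lambda^\times$. So $e$ maps each weight line onto the next.

Let $v$ generate the lowest weight line, and let $d=\operatorname{rk}V$. By triangularity, $v,\xi v,\dots,\xi^{d-1}v$ is a basis for every point $\xi$ of $M$. The vector $v$ is fixed by $N$, so the constant map $v$ lies in $\mathcal E(V)$. Restricting to $e+\mathfrak s$ shows that $v,\Theta v,\dots,\Theta^{d-1}v$ is an $A$-basis of $\mathcal E(V)$. In this basis $\Theta$ is the companion matrix.

The group $F_4$ is the fixed group of the pinned involution of simply connected $E_6$. The two groups have the same torsion primes and the same element $e$. We have $M_{F_4}\subset M_{E_6}$ and $N_{F_4}\subset N_{E_6}$. So the $N_{E_6}$-torsor induced from $M_{F_4}$ is the pullback of $M_{E_6}$ along $\mathfrak c_{F_4}\to\mathfrak c_{E_6}$. This gives the last assertion. ∎
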